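\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[A short proof of Singmaster's conjecture in the interior]
{A short proof of Singmaster's conjecture in the interior of Pascal's triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen proved that a large integer has at most two representations $\binom nm$ with $\exp(\log^{2/3+\eps}n)\le m\le n/2$, and at most one in a slightly narrower region. We give a short proof of their theorem, in which $\log^\eps n$ is replaced by $\log\log n$. An equality between two binomial coefficients expresses one product of consecutive integers as the product of two others. If these products are long, we find a single prime dividing one side and not the other. If they are short, we finish by comparing two slopes.
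\end{abstract}

\maketitle

\section{Introduction}

The following conjecture on repeated entries of Pascal's triangle was made by Singmaster \cite{singmaster} in 1971.

\begin{conjecture}[Singmaster's conjecture]
There is an absolute constant which, for every integer $t\ge2$, bounds the number of pairs of integers $1\le m<n$ with
\begin{equation}\label{bnt}
\binom nm=t.
\end{equation}
\end{conjecture}

Singmaster's own bound for the number of solutions was $O(\log t)$. Abbott, Erd\H{o}s and Hanson \cite{aeh} saved a factor of $\log\log t$, and Kane \cite{kane-1,kane-2} reached $O(\log t\log\log\log t/(\log\log t)^3)$.

Since $\binom nm=\binom n{n-m}$, it is enough to work in the \emph{left half} $1\le m\le n/2$ of the triangle. There $\binom nm$ is strictly increasing in each variable, so two distinct solutions can always be labelled $(n,m)$, $(n',m')$ with
\begin{equation}\label{gaps}
b\coloneqq m-m'\ge1,\qquad d\coloneqq n'-n\ge1.
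\end{equation}
Also $t\le2^n$, so $n$ is large whenever $t$ is.

Matom\"aki, Radziwi{\l}{\l}, Shao, Tao and Ter\"av\"ainen \cite{mrstt} proved the conjecture away from the edges of the triangle. The purpose of this paper is to give a simpler proof of their result. We obtain it in a slightly stronger form, in terms of the function
\[
H(n)\coloneqq\exp\bigl((\log n)^{2/3}\log\log n\bigr).
\]

\begin{theorem}[Multiplicity in the interior]\label{main}
If $t$ is sufficiently large, then \eqref{bnt} has at most two solutions with $H(n)\le m\le n/2$, and hence at most four with $H(n)\le m\le n-H(n)$. It has at most one solution with $H(n)\le m\le n/(12H(n))$.
\end{theorem}

\begin{corollary}[{\cite[Theorem 1.3]{mrstt}}]\label{original}
Let $0<\eps<1$. For $t$ large in terms of $\eps$, equation \eqref{bnt} has at most two solutions with $\exp(\log^{2/3+\eps}n)\le m\le n/2$, and at most four with $\exp(\log^{2/3+\eps}n)\le m\le n-\exp(\log^{2/3+\eps}n)$. If $0<\eps'<\frac{\eps}{2/3+\eps}$ and $t$ is large in terms of $\eps$ and $\eps'$, it has at most one solution with $\exp(\log^{2/3+\eps}n)\le m\le n/\exp(\log^{1-\eps'}n)$.
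\end{corollary}

\begin{proof}
For $\eps\ge1/3$ these regions contain no points with $n\ge3$. For $\eps<1/3$ we have $1-\eps'>\frac{2/3}{2/3+\eps}>\frac23$. Thus both $\exp(\log^{2/3+\eps}n)$ and $\exp(\log^{1-\eps'}n)$ exceed $12H(n)$ for large $n$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The Fibonacci family of Lind \cite{lind} and Singmaster \cite{singmaster-2}, which begins with $\binom{14}6=\binom{15}5$, shows that the numbers two and four cannot be lowered. As in \cite{mrstt}, the threshold for $t$ is effective.
\end{remark}

\subsection{Strategy of proof}

We keep the two-step plan of \cite{mrstt}, but carry out both steps differently. The first step is to show that interior solutions are close to each other.

\begin{proposition}[Distance estimate]\label{distance}
Let $t$ be sufficiently large, and let $(n,m)$, $(n',m')$ be solutions to \eqref{bnt} in the left half with $H(n')\le m'<m$. Then
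\[
(m-m')+(n'-n)<H(n').
\]
\end{proposition}

The second step, which is elementary, restricts solutions that are close to each other.

\begin{proposition}[Nearby solutions]\label{nearby}
Let $(n,m)$, $(n',m')$ be solutions to \eqref{bnt} in the left half with $m'<m$, and suppose that $D\coloneqq(m-m')+(n'-n)\le m'$.
\begin{itemize}
\item[(i)] We have $n'\le12Dm'$.
\item[(ii)] If there is a third solution in the left half whose lower index lies strictly between $m'$ and $m$, then $n'\le288D^5$.
\end{itemize}
\end{proposition}

\begin{proof}[Deduction of Theorem \ref{main}]
Take two solutions in the region $H(n)\le m\le n/2$, labelled as in \eqref{gaps}. Proposition \ref{distance} gives $D<H(n')\le m'$. By Proposition \ref{nearby}(i) we have $m'>n'/(12H(n'))$, which proves the last assertion of the theorem. If the region contained three solutions, then Proposition \ref{nearby}(ii), applied to the outer two, would give $n'\le288H(n')^5$. This is false for large $n'$.
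\end{proof}

\subsection{Proof methods}

The distance estimate in \cite{mrstt} is proved by expanding the $p$-adic valuation of $t$ into fractional parts $\{M/p^j\}$ and computing their covariances for a random prime $p$. This calls for exponential sums with the two-term phases $N/p+M/p^j$, a scale for $p$ chosen to avoid many linear forms in $m,n,m',n'$, and a case analysis of the approximate rational relations among those numbers.

We use only whether or not a prime divides a number, so higher powers of $p$ play no role. After cancellation, the equation $\binom nm=\binom{n'}{m'}$ says that the product of the integers in an interval $I$ is the product of the integers in two other intervals $J$ and $K$. It is therefore enough to find one prime with a multiple in $J$ or $K$ and no multiple in $I$. A \emph{real number} with this property is easy to find: the midpoint of $J$ or of $K$ will do. By repeatedly dividing it by $2$ or $3$, we make this number comparable to the length of $I$ without losing the property. We then replace it by a prime. That last step needs only the following estimate, whose phase is a single monomial.

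\begin{proposition}[Equidistribution estimate]\label{equid}
Let $A>0$, let $N$ be large, and let $H(N)/2\le P\le N$. For every interval $E\subset(P,2P]$ and every real $\xi$ with $|\xi|\le N^2$,
\[
\sum_{p\in E}e(\xi/p)\log p=\int_Ee(\xi/y)\,dy+O_A(P\log^{-A}N).
\]
\end{proposition}

No novelty is claimed for this proposition. Such estimates go back to Jutila \cite{jutila} and were applied to binomial coefficients by S\'ark\"ozy \cite{sarkozy}. Apart from the precise range, it is the simplest case of the equidistribution estimate in \cite{mrstt}. We prove it in Section \ref{equid-sec} from the prime number theorem, Vaughan's identity, and the textbook bounds of van der Corput and Vinogradov for sums over integers. These are the only results that we use without proof.

Proposition \ref{nearby}(ii) is a discrete form of the convexity argument of Kane \cite{kane-1} and \cite[Section 2]{mrstt}, which is in the tradition of Jarn\'{\i}k \cite{jarnik}. Working with ratios of adjacent binomial coefficients removes the need for the Gamma function, implicit differentiation and interpolation.

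Some other ingredients also have precedents. Versions of the identities \eqref{ratio} and \eqref{blocks} below were used by Yamada \cite{yamada} to study collisions near the centre of the triangle. Divisibility by primes somewhat larger than the length of an interval is combined with equidistribution in the treatment of falling factorials in \cite[Section 5]{mrstt}, and in \cite[Lemma 3.1]{tao}. The proof of Lemma \ref{kronecker} is modelled on the Bohr--Jessen proof of Kronecker's theorem \cite{bj}.

\subsection{Notation}

Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$ for a constant $C$, which is absolute unless indicated otherwise, and $X\asymp Y$ means that $X\ll Y$ and $Y\ll X$. The letter $p$ is reserved for primes. We put $e(x)\coloneqq e^{2\pi ix}$ and $\|x\|\coloneqq\dist(x,\Z)$. For an interval $I$, we write $\Pi(I)$ for the product of the integers in $I$. In Sections \ref{distance-sec} and \ref{equid-sec}, $N$ is a sufficiently large number and
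\[
L\coloneqq\log N.
\]

\section{Slope estimates}\label{slope-sec}

Here we prove Proposition \ref{nearby}. Given any two solutions in the left half, labelled as in \eqref{gaps}, divide the equation $\binom{n'}{m'}=\binom nm$ by $\binom n{m'}$. This gives
\begin{equation}\label{ratio}
\prod_{n<i\le n'}\frac{i}{i-m'}=\prod_{m'<j\le m}\frac{n+1-j}{j}.
\end{equation}
There are $d$ factors on the left and $b$ on the right, and all of them exceed $1$. As $i-m'>n/2$, each factor on the left is at most $1+2m/n\le2$.

\begin{proof}[Proof of Proposition \ref{nearby}]
(i) We claim that $n\le3dm$. This is clear if $n\le3m$. Otherwise the factor with $j=m$ in \eqref{ratio} exceeds $2$. Hence $\exp(2dm/n)\ge2$, and the claim follows because $2/\log2<3$. Since $D\le m'$, we have $m\le2m'$ and $n'\le2n$. Therefore $n'\le12dm'\le12Dm'$.

(ii) Call the three solutions $(n_1,m_1)=(n,m)$, $(n_2,m_2)$ and $(n_3,m_3)=(n',m')$. For $k=1,2$ put $b_k\coloneqq m_k-m_{k+1}$, $d_k\coloneqq n_{k+1}-n_k$ and
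\[
\rho_k\coloneqq\frac1{d_k}\sum_{n_k<i\le n_{k+1}}\log\frac{i}{i-m_{k+1}},\qquad
\sigma_k\coloneqq\frac1{b_k}\sum_{m_{k+1}<j\le m_k}\log\frac{n_k+1-j}{j}.
\]
By \eqref{ratio} we have $d_k\rho_k=b_k\sigma_k$. The slopes $d_1/b_1$ and $d_2/b_2$ are thus related by
\begin{equation}\label{det}
(b_1d_2-b_2d_1)\rho_2=b_1b_2(\sigma_2-\sigma_1)+d_1b_2(\rho_1-\rho_2).
\end{equation}

Every term in the average $\rho_1$ exceeds every term in $\rho_2$, and every term in $\sigma_2$ exceeds every term in $\sigma_1$. Moreover, for both values of $k$,
\[
i\in(n,n'],\qquad j\in(m',m],\qquad i-m_{k+1},\ n_k+1-j\in(n-m,n'-m'].
\]
These three intervals have length at most $D$ and lie to the right of $m'$, so the logarithm varies by at most $D/m'$ on each. Hence
\[
0<\rho_1-\rho_2\le\frac{2D}{m'},\qquad 0<\sigma_2-\sigma_1\le\frac{2D}{m'}.
\]
The right-hand side of \eqref{det} is therefore positive and at most $2D^3/m'$. Since $\rho_2\ge-\log(1-m'/n')\ge m'/n'$, the integer $b_1d_2-b_2d_1$ is positive, and so $m'/n'\le2D^3/m'$. By (i), we conclude that $n'\le2D^3(n'/m')^2\le288D^5$.
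\end{proof}

\section{The distance bound}\label{distance-sec}

We now derive Proposition \ref{distance} from Proposition \ref{equid}. The first lemma finds a prime $p$ that behaves like a given real number $x$ when two given numbers are divided by it.

\begin{lemma}[Replacing a real number by a prime]\label{kronecker}
Let $H(N)\le x\le N$, let $a,\beta\in[0,N]$, and put $\delta\coloneqq L^{-3}$. Then there is a prime $p$ such that $v\coloneqq1/p-1/x$ satisfies
\[
|v|\le\delta/x,\qquad\|av\|\le\delta,\qquad\|\beta v\|\le\delta.
\]
\end{lemma}

\begin{proof}
Let $k\coloneqq\lceil L^7\rceil$ and
\[
T(v)\coloneqq\bigl(\cos(\pi av)\cos(\pi\beta v)\bigr)^{2k}=\sum_{|i|,|j|\le k}c_ic_j\,e\bigl((ia+j\beta)v\bigr),\qquad c_i\coloneqq4^{-k}\binom{2k}{k+i}.
\]
The $c_i$ are positive with sum $1$, and the largest is $c_0\ge1/(2k+1)$. Put $w\coloneqq\delta/x$. The function $\max(1-|v|/w,0)$ has non-negative Fourier transform, so on keeping only the term $i=j=0$ we get
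\[
\int_{-w}^wT(v)\,dv\ge\int_{-w}^w\Bigl(1-\frac{|v|}{w}\Bigr)T(v)\,dv\ge wc_0^2\gg x^{-1}L^{-17}.
\]

The interval $E\coloneqq\{y>0:|1/y-1/x|\le w\}$ lies in $(P,2P]$ for $P\coloneqq2x/3$, and the frequencies $ia+j\beta$ have size at most $2kN\le N^2$. Apply Proposition \ref{equid} with $A=18$ to each of them, and then substitute $v=1/y-1/x$. This gives
\[
\sum_{p\in E}T\Bigl(\frac1p-\frac1x\Bigr)\log p=\int_ET\Bigl(\frac1y-\frac1x\Bigr)\,dy+O(xL^{-18})\gg xL^{-17}.
\]
As $\sum_{p\in E}\log p\ll x$, some $p\in E$ has $T(1/p-1/x)\gg L^{-17}$. This prime is as required, because $T(v)\le(1-\delta^2)^k\le e^{-L}$ whenever $\|av\|>\delta$ or $\|\beta v\|>\delta$.
\end{proof}

\begin{lemma}[A separating prime]\label{separate}
Let $I=(\beta,\beta+h]\subset[0,N]$ with $h\ge H(N)$, and put $\eta\coloneqq h/L^2$. Let $0<a\le N$, and suppose that $\dist(I,a\Z)\ge\eta$. Then some prime has a multiple in $(a-\eta,a+\eta)$ and no multiple in $I$.
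\end{lemma}

\begin{proof}
Call $x>0$ \emph{admissible} if $a/x$ is an integer and $\dist(I,x\Z)\ge\eta$. The number $a$ is admissible, and every admissible number exceeds $h$, so there is a least admissible number $x$. As $x/2$ and $x/3$ are not admissible, there are points $u_2\in\frac x2\Z$ and $u_3\in\frac x3\Z$ at distance less than $\eta$ from $I$. Neither lies in $x\Z=\frac x2\Z\cap\frac x3\Z$, so they are distinct, and
\[
x/6\le|u_2-u_3|\le h+2\eta\le3h.
\]
Consequently $\eta/x\ge1/(18L^2)>2\delta$, where $\delta=L^{-3}$.

Since $h<x\le a$, we may take $p$ and $v$ from Lemma \ref{kronecker}. Then $p\le2x$ and $\|a/p\|=\|av\|\le\delta$, so $\dist(a,p\Z)\le2x\delta<\eta$. On the other hand, for every $y\in I$,
\[
\Bigl\|\frac yp\Bigr\|=\Bigl\|\frac yx+\beta v+(y-\beta)v\Bigr\|\ge\frac\eta x-\delta-\frac{h\delta}{x}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{distance}]
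Let $N\coloneqq n'$, let $b,d$ be as in \eqref{gaps}, and put
\[
\ell\coloneqq\min(d,m'),\qquad h\coloneqq b+\ell\le m.
\]
Multiplying $\binom nm=\binom{n'}{m'}$ by $m!$ gives
\[
\Pi\bigl((n-m,n]\bigr)=\Pi\bigl((n'-m',n']\bigr)\,\Pi\bigl((m',m]\bigr).
\]
The first two intervals have $m'-\ell$ integers in common. Cancelling these leaves
\begin{equation}\label{blocks}
\Pi(I)=\Pi(J)\,\Pi(K),
\end{equation}
where
\[
K\coloneqq(m',m],\qquad I\coloneqq(n-m,n-m'+\ell],\qquad J\coloneqq(n'-\ell,n'].
\]
The intervals $K,I,J$ are disjoint, occur in this order from left to right, and have lengths $b,h,\ell$ respectively.

It suffices to prove that $h<H(N)$, since then $\ell<m'$ and so $h=b+d$. Suppose instead that $h\ge H(N)$, and put $\eta\coloneqq h/L^2$.

\smallskip\noindent\textbf{Case $\ell\ge2\eta$.}
Let $a$ be the midpoint of $J$, so that $(a-\eta,a+\eta)\subset J$. As $n-m\ge m\ge\eta$, we have $I\subset[\eta,a-\eta]$. Lemma \ref{separate} gives a prime dividing $\Pi(J)$ but not $\Pi(I)$, contrary to \eqref{blocks}.

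\smallskip\noindent\textbf{Case $\ell<2\eta$.}
From $2^m\le t\le N^{m'}$ we get $m'\ge h/(2L)\ge2\eta$. Hence $d=\ell<2\eta$ and $b=h-d\ge h/2$. The left-hand side of \eqref{ratio} is at most $2^d$. Reversing the order of the numerators on the right, we find that
\[
2^d\ge\prod_{m'<j\le m}\frac{j+n-m-m'}{j}\ge\Bigl(\frac{n-m'}{m}\Bigr)^b.
\]
Since $d/b\le4/L^2$, it follows that $n-m'\le1.1m$. Thus $m'\ge0.9m$ and $I\subset(m,1.2m]$. Let $a$ be the midpoint of $K$. Then $(a-\eta,a+\eta)\subset K$ and $2a\ge1.9m$, so $I\subset[a+\eta,2a-\eta]$. Lemma \ref{separate} gives a prime dividing $\Pi(K)$ but not $\Pi(I)$, again contrary to \eqref{blocks}.
\end{proof}

\section{Equidistribution}\label{equid-sec}

Finally we prove Proposition \ref{equid}. We quote two classical bounds. Part (i) below is \cite[Theorem 2.9]{gk} with $q=3$, corresponding to the exponent pair $(\frac1{30},\frac{13}{15})$. Part (ii) is \cite[Theorem 8.25]{ik} with $\alpha=2$.

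\begin{lemma}[Van der Corput; Vinogradov]\label{classical}
Let $X\ge2$ and $F>0$, and let $f\colon[X,2X]\to\R$ be smooth, with
\[
F/2\le\frac{y^s}{s!}\,|f^{(s)}(y)|\le F
\]
for all $y\in[X,2X]$ and all integers $s\ge1$. There is an absolute constant $c>0$ such that, for every interval $E'\subset(X,2X]$:
\begin{itemize}
\item[(i)] $\sum_{r\in E'}e(f(r))\ll F^{1/30}X^{5/6}+X/F$;
\item[(ii)] $\sum_{r\in E'}e(f(r))\ll X\exp(-c\log^3X/\log^2F)$, provided that $F\ge X^4$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{equid}]
Implied constants may depend on $A$. Put $B\coloneqq2A+4$ and $U\coloneqq P^{1/3}$. Then $\log U\gg L^{2/3}\log L$, so $U$ grows faster than any power of $L$.

The phase $f(y)=\lambda/y$ satisfies the hypothesis of Lemma \ref{classical} with $F=|\lambda|/X$, because $y^s|f^{(s)}(y)|/s!=|\lambda|/y$ for every $s$. We deduce that
\begin{equation}\label{integers}
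\sum_{r\in E'}e(\lambda/r)\ll\frac{X^2}{|\lambda|}+XL^{-B}
\end{equation}
whenever $X\ge U$, $0<|\lambda|\le N^2$ and $E'\subset(X,2X]$ is an interval. Indeed, if $F<X^4$, then the first term in (i) is at most $X^{29/30}$. If $F\ge X^4$, then we use (ii), in which $\log^3X/\log^2F\gg\log^3L$.

By the prime number theorem with classical error term and partial summation, the sum and the integral in the proposition differ by
\[
O\Bigl((1+|\xi|/P)\,P\exp\bigl(-c'\sqrt{\log P}\bigr)\Bigr)
\]
for an absolute $c'>0$. This is acceptable if $|\xi|\le PL^{2B}$, so assume that $|\xi|>PL^{2B}$. Integration by parts then bounds the integral by $O(P^2/|\xi|)=O(PL^{-2B})$. Proper prime powers contribute $O(P^{1/2}L)$ to the sum below, so it remains to show that
\begin{equation}\label{goal}
\sum_{q\in E}\Lambda(q)e(\xi/q)\ll PL^{-A}.
\end{equation}

Vaughan's identity \cite[Proposition 13.4]{ik} states that, for integers $q>U$,
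\[
\Lambda(q)=\sum_{\substack{jr=q\\ j\le U}}\mu(j)\log r-\sum_{\substack{jr=q\\ j\le U^2}}\alpha_j+\sum_{\substack{jr=q\\ j,r>U}}\mu(j)\gamma_r,
\]
where
\[
\alpha_j\coloneqq\sum_{\substack{uv=j\\ u,v\le U}}\mu(u)\Lambda(v),\qquad\gamma_r\coloneqq\sum_{\substack{v\mid r\\ v>U}}\Lambda(v).
\]
In particular $|\alpha_j|\le\log j$ and $0\le\gamma_r\le\log r$. We insert this identity into \eqref{goal}.

In the first two sums we fix $j$ and apply \eqref{integers} with $X=P/j\ge U$ and $\lambda=\xi/j$, removing the factor $\log r$ by partial summation. Their contribution is
\[
\ll L\sum_{j\le U^2}\frac Pj\,L^{-B}\ll PL^{2-B}.
\]

We split the third sum into $O(L)$ pieces $S$, in each of which $r\in(X,2X]$ and $j\in(Y,2Y]$ for some $X,Y\ge U$ with $XY\asymp P$. The Cauchy--Schwarz inequality in $r$ gives
\[
|S|^2\ll XL^2\sum_{Y<j,j'\le2Y}\Biggl|\sum_{\substack{X<r\le2X\\ jr,\,j'r\in E}}e\Bigl(\frac{\xi(j'-j)}{jj'r}\Bigr)\Biggr|,
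\]
where the inner sum runs over an interval. For the $O(Y^2L^{-B})$ pairs with $|j-j'|\le YL^{-B}$, we bound it trivially by $O(X)$. For every other pair, $\lambda=\xi(j'-j)/(jj')$ satisfies $XL^B\ll|\lambda|\le N^2$, so \eqref{integers} bounds it by $O(XL^{-B})$. Hence $|S|^2\ll P^2L^{2-B}$, and the third sum contributes $O(PL^{2-B/2})=O(PL^{-A})$. This proves \eqref{goal}, and with it Proposition \ref{equid} and Theorem \ref{main}.
\end{proof}

\end{document}
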